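\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,times}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\operatorname{D}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\Opt}{D^{\star}}
\newcommand{\Ls}{L^{\star}}
\newcommand{\cstar}{c^{\star}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\cL}{\mathcal{L}}

\title{The Layered Simplex Architecture Beyond First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The layered simplex architecture (LSA) of Feder, Fogel, Shoshani and Urbanke builds a prior on a $d$-symbol alphabet from a product of random layers. Its Bayesian mixture over depths is known to have cumulative regret $(1+o(1))k\ln(d/k)$ on Zipf sources of exponent $\alpha>1$ when $d=N^{\nu+o(1)}$ and $\nu>1/\alpha$. Here $k$ is the expected number of distinct symbols among $N$ samples. We compute the next two terms. With $\ell=\ln(d/k)$, the regret is $k\ell+B_\alpha k+(\Phi+o(1))k/\ell^2$. The first two terms are unavoidable, even for a predictor that knows the source up to relabeling. The third is the loss caused by the architecture. Its coefficient is explicit and positive, and it oscillates because depth is an integer. The posterior concentrates on one or two explicit depths. We also find the order of this loss for all large $d$ and $N$, with no relation assumed between them. For every exponent $\alpha>0$, we give a necessary and sufficient condition for first-order optimality. For general sources under a moment condition, the loss per discovered symbol tends to the divergence from the count profile to the nearest Sibuya law.
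\end{abstract}

\section{Introduction}

An architecture with random weights defines a prior, and hence a Bayesian predictor. \citet{feder2026} introduced the layered simplex architecture as a model in which the effect of depth on this predictor can be calculated. Their main result (Theorem~7 there) concerns the Zipf source $p_i\propto i^{-\alpha}$ on $d$ symbols. If $\alpha>1$ and $d=N^{\nu+o(1)}$ with $\nu>1/\alpha$, the mixture over depths has cumulative regret
\begin{equation}\label{eq:old}
(1+o(1))\,k\ln(d/k),
\end{equation}
and no label-invariant predictor has a smaller leading term. Their upper and lower bounds differ by $O(k\ln\ln d)$.

The leading term pays for naming the observed symbols, so it says little about the architecture. The proof of~\eqref{eq:old} uses a comparison depth $\cstar\ln(d/k)$ whose coefficient does not depend on $\alpha$, and the much simpler rule of \citet{hutter2013} has the same leading term. We therefore study the \emph{excess regret}: the amount by which the mixture exceeds the best label-invariant predictor for the given source.

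\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=1pt,topsep=2pt]
\item \textbf{The optimum to second order} (Theorem~\ref{thm:opt}). The smallest possible regret is $k\ln(d/k)+B_\alpha k+o(k)$, with an explicit $B_\alpha$, whenever $d/N^{1/\alpha}\to\infty$.
\item \textbf{The excess regret} (Theorem~\ref{thm:main}). We find its order for all large $d$ and $N$. On a range that contains that of~\eqref{eq:old}, it is of order $k/\ln^2(d/k)$. There we find its exact asymptotics and the depth selected by the posterior.
\item \textbf{The full range of first-order optimality} (Theorem~\ref{thm:phase}). For every $\alpha>0$, including Zipf's own exponent $\alpha=1$, we determine exactly when the leading term is optimal.
\item \textbf{General sources and depth cutoffs} (Theorem~\ref{thm:tame}, Corollary~\ref{cor:cutoff}). Under a moment condition, the excess is $o(k)$ exactly when the limiting count profile is a Sibuya law. A depth cutoff restricts the available Sibuya exponents.
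\end{enumerate}
All quantities are in nats. Constants may depend on $\alpha$. We write $\gamma$ for Euler's constant and $\psi=\Gamma'/\Gamma$.

\section{The architecture and its benchmark}

\paragraph{Layers and mixtures.}
At depth $L$, let $Y_1,\dots,Y_d$ be independent copies of $Y=E_1\cdots E_L$, where the $E_j$ are independent unit exponentials. Put $S=\sum_iY_i$, $\theta_i=Y_i/S$ and $Q^{(L)}_N(x^N)=\E\prod_{n\le N}\theta_{x_n}$. \citet{feder2026} consider two predictors of the form $Q_N=\sum_L\pi_LQ_N^{(L)}$. The \emph{full mixture} has $\pi_L=1/[L(L+1)]$ for $L\ge1$. The \emph{truncated average} is uniform on $0\le L\le\Lmax$; we always assume $\Lmax=O(\ln d)$. Unless stated otherwise, $Q_N$ is the full mixture.

\paragraph{The best label-invariant predictor.}
Let $\bar p^N$ be the average of $p^N$ over all $d!$ relabelings of the alphabet. If $Q_N$ is label-invariant, so is $\ln(\bar p^N/Q_N)$. Hence
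\begin{equation}\label{eq:split}
D_N:=\KL(p^N\|Q_N)=\Opt_N+\Exc_N,\qquad \Opt_N=\KL(p^N\|\bar p^N),\quad \Exc_N=\KL(\bar p^N\|Q_N).
\end{equation}
Thus $\Opt_N$ is the least regret of a label-invariant predictor, and $\Exc_N$ is the excess regret. By symmetrization, $\Opt_N$ is also the minimax regret over the relabelings of $p$.

Counts are sufficient for these divergences. Let $M$ be the count vector, $P$ its law under $p^N$, and $\bar P$ its law under $\bar p^N$. Write $Q$ and $Q^{(L)}$ for its laws under the predictors. Then $\Opt_N=H(\bar P)-H(P)$ and $\Exc_N=\KL(\bar P\|Q)$. Put
\[
\lambda_i=Np_i,\qquad \rho_i=\Prob(M_i\ge1),\qquad k=\sum_i\rho_i,\qquad \ell=\ln(d/k).
\]
Let $f=d^{-1}\sum_i\Bin(N,p_i)$ be the law of the count of a random symbol. The \emph{expected profile} $w$ is $f$ conditioned on $\{1,2,\dots\}$. We use the nonnegative function $\varphi(x,y)=x\ln(x/y)-x+y$.

\section{Regret via the expected count profile}

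Let $g=g_{L,t}$ be the law of a Poisson variable with random mean $tY$. Write $q=1-g(0)$, and let $g^+$ be $g$ conditioned on $\{1,2,\dots\}$. The next two propositions reduce the excess regret to the problem of fitting $f$ by some $g_{L,t}$.

\begin{proposition}[upper bound]\label{prop:upper}
Let $T=\KL(\bar P\|f^{\otimes d})$ and $n_j=\#\{i:j\le\sqrt{\lambda_i}<j+1\}$. For every source, every $L$ with $\pi_L>0$ and every $t>0$,
\begin{gather}
\Exc_N\le d\KL(f\|g_{L,t})+T+\ln(1/\pi_L),\qquad \Opt_N=dH(f)-H(P)-T,\label{eq:upper}\\
T\le6+\ln N+8\sum_{j\ge1}\ln(1+n_j).\label{eq:T}
\end{gather}
If $q=k/d$, then $d\KL(f\|g)=k\KL(w\|g^+)$.
\end{proposition}

For lower bounds we merge all counts above a fixed level $R\ge2$. A hat denotes the image of a law under $r\mapsto\min(r,R)$. For a vector $m$ of $d$ nonnegative integers, let $f_m$ be the empirical law of its coordinates, $w_m$ that of its nonzero coordinates, and $K_r(m)=\#\{i:m_i\ge r\}$. For a set $\cL$ of depths, put $Q_\cL=\sum_{L\in\cL}\pi_LQ^{(L)}$ and
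\begin{gather*}
A_R=\bigl\{m:\ |K_r(m)-\E K_r(M)|\le\sqrt k\ln k\ \text{ for }1\le r\le R\bigr\},\\
G_R(\cL)=\inf\bigl\{d\KL(\hat f_m\|\hat g_{L,t}):\ L\in\cL,\ t>0,\ m\in A_R\bigr\}.
\end{gather*}
We write $G_R$ when $\cL$ is the support of $\pi$.

\begin{proposition}[lower bound]\label{prop:lower}
The following hold for both mixtures as $N,d\to\infty$.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item If $g_{L,t}^{\otimes d}(A)\le e^{-G}$ for all $L\in\cL$ and $t>0$, with $G\ge0$, then
$\ln Q_\cL(A)\le-(1-o(1))G+O(\ln N+\ln\ln d)$.
\item If $k\to\infty$, then $P(A_R)\to1$, and the conclusion of (a) holds with $A=A_R$ and $G=G_R(\cL)$. Consequently $\Exc_N\ge(1-o(1))G_R-O(\ln N+\ln\ln d)$.
\end{enumerate}
\end{proposition}
Appendix~\ref{app:profile} proves both propositions.

\section{The role of the depth \texorpdfstring{$L$}{L}}

\paragraph{Depth selects a power law.}
The Sibuya law with exponent $b\in(0,1)$ is
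\[
s_b(r)=\frac{\Gamma(r-b)}{Z_b\,r!}\quad(r\ge1),\qquad Z_b=\frac{\Gamma(1-b)}b .
\]
It has $s_b(1)=b$ and $s_b(r)\asymp r^{-1-b}$, and it is the limiting profile of a power-law source with exponent $1/b$ \citep{karlin1967,gnedin2007}. We let $s_1$ be the point mass at $1$ and put $s_0\equiv0$. Define
\[
I_b=b\,\psi(1+b)-\ln\Gamma(1+b),\qquad \sigma_b^2=\psi'(1+b),\qquad \kappa_b=\psi''(1+b)/\sigma_b^2 .
\]
Since $dI_b/db=b\sigma_b^2$, the function $I_b$ increases from $I_0=0$ to $I_1=1-\gamma=1/\cstar$. For $L\ge1$, the \emph{tilt} of $(L,t)$ is the number $b>-1$ with $t=e^{-L\psi(1+b)}$. Dots denote derivatives in $b$.

\begin{proposition}[deep kernels]\label{prop:kernel}
(a) Uniformly for tilts in a compact subset of $(0,1)$ and for $r\ge1$, as $L\to\infty$,
\begin{align}
\ln(1/q)&=LI_b+\tfrac12\ln(2\pi L\sigma_b^2)-\ln Z_b+O(1/L),\label{eq:q}\\
g^+(r)&=s_b(r)-\frac{\ddot s_b(r)+(2\dot Z_b/Z_b-\kappa_b)\dot s_b(r)}{2L\sigma_b^2}+O\Bigl(\frac{s_b(r)\ln^3(r+1)}{L^{3/2}}\Bigr),\label{eq:shape}\\
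\ln(1/g(r))&\le2+2\ln r+10Lr^{1/L}.\label{eq:floor}
\end{align}
(b) Every sequence of pairs $(L,t)$ with $q\to0$ has a subsequence on which $g^+\to s_{b_\infty}$ pointwise, for some $b_\infty\in[0,1]$. If $b_\infty<1$, then $L\to\infty$ and $L^{-1}\ln(1/q)\to I_{b_\infty}$. If $0<b_\infty<1$, the tilts converge to $b_\infty$.
\end{proposition}

Matching the number of discovered symbols forces $q\approx k/d$. By~\eqref{eq:q}, the exponent $b$ then requires depth about $\ell/I_b$. The depth $\cstar\ell$ behind~\eqref{eq:old} corresponds to the endpoint $b=1$.

\paragraph{Which sources the mixture fits.}
Call a sequence of sources \emph{tame} if $k\to\infty$, $d/k\to\infty$, and $\sum_i\min(\lambda_i,\lambda_i^\epsilon)=O(k)$ for some fixed $\epsilon\in(0,1)$.

\begin{theorem}[general sources]\label{thm:tame}
Consider a tame sequence, and put $J_N=\sum_i\rho_i\ln(d\rho_i/k)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
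\item $J_N-o(k)\le\Opt_N\le J_N+O(k)$ and $\Exc_N=O(k+\ln\ell)$.
\item If $\ln\ln d=o(k)$ and $w\to w_\infty$ pointwise, then $\Exc_N/k\to\min_{0<b\le1}\KL(w_\infty\|s_b)$.
\item Under the assumptions of (b), the truncated average with $\Lmax/\ell\to c\in(\cstar,\infty]$ satisfies the same limit, with the minimum restricted to $I_b\ge1/c$.
\end{enumerate}
\end{theorem}
Appendices~\ref{app:kernel} and~\ref{app:tame} give the proofs.

\section{Scaling laws beyond the leading term}

From now on $p_i=i^{-\alpha}/\sum_{j\le d}j^{-\alpha}$. For $\alpha>1$ put $\beta=1/\alpha$, and abbreviate $I=I_\beta$, $\sigma=\sigma_\beta$, $\kappa=\kappa_\beta$.

\paragraph{The unavoidable cost.}
\begin{theorem}[second-order optimum]\label{thm:opt}
Fix $\alpha>1$, and let $N\to\infty$ with $d/N^{1/\alpha}\to\infty$. Then
\[
\Opt_N=k\ell+B_\alpha k+O\bigl(N^{1/(\alpha+2)}+k\ell e^{-\min(1,\alpha-1)\ell}\bigr),
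\]
where
\[
B_\alpha=1+H(s_\beta)-\frac1{\Gamma(1-\beta)}\int_0^\infty H(\Poi_{x^{-\alpha}})\,dx .
\]
\end{theorem}

\paragraph{The cost of the architecture.}
Write $\|x\|$ for the distance from $x$ to the nearest integer, and define
\begin{align}
\Phi(x)&=\frac{\pi\alpha I^2}{2\sigma^4\sin\pi\beta}\bigl(\psi'(\beta)+\alpha^2I^2x^2\bigr),\label{eq:Phi}\\
\Ls&=\frac1I\Bigl[\ell-\frac12\ln\frac{2\pi\sigma^2\ell}{I}+\ln Z_\beta+1+\beta\Bigl(\pi\cot\pi\beta-\gamma+\frac\kappa2\Bigr)\Bigr].\label{eq:Ls}
\end{align}

\begin{theorem}[excess regret of the depth mixture]\label{thm:main}
Fix $\alpha>1$.

(a) There is $n_0(\alpha)$ such that, uniformly over all $N,d\ge n_0(\alpha)$,
\begin{equation}\label{eq:order}
\Exc_N\asymp\frac{k}{(1+\ell)^2}+\sum_{i=1}^d\ln\Bigl(1+\frac{N}{i^{\alpha+2}}\Bigr)+\ln\ln d .
\end{equation}

(b) Let $N\to\infty$ with $d/N^{1/\alpha}\to\infty$ and $\ln d=o\bigl(N^{1/(\alpha(\alpha+2))}\bigr)$. Then $\Exc_N\sim\Phi(\|\Ls\|)\,k/\ell^2$, and so
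\begin{equation}\label{eq:three}
\KL(p^N\|Q_N)=k\ell+B_\alpha k+\bigl(\Phi(\|\Ls\|)+o(1)\bigr)\frac{k}{\ell^2}.
\end{equation}
For every $\eta>0$, the posterior probability that $|L-\Ls|<\frac12+\eta$ tends to one in probability. Part (b) also holds for the truncated average if $\Lmax\ge\Ls+1$.
\end{theorem}

The range of (b) contains that of~\eqref{eq:old}. It also includes alphabets barely larger than the discovered set, and alphabets of stretched-exponential size. Since $\Phi(0)>0$, the mixture is optimal in the first two terms of~\eqref{eq:three} and never in the third. For $\alpha=2$ we have $\Phi(x)\approx0.343+0.0054x^2$ and $\Ls\sim7.19\,\ell$, whereas $\cstar\approx2.37$.

\emph{Proof idea.} The scale $t$ fixes the number of discovered symbols, and the depth then fixes the tilt. By~\eqref{eq:shape}, the resulting profile differs from $s_\beta$ by a combination of $\dot s_\beta$ and $\ddot s_\beta$ of size $1/L$. The choice of depth can cancel the component along $\dot s_\beta$, but only up to rounding. The orthogonal component remains. These components give the two terms of~\eqref{eq:Phi}. The sum in~\eqref{eq:order} has a different origin: the source fixes the positions of its largest probabilities, while the prior draws them independently. The last term pays for locating the depth.

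The cutoff used in~\eqref{eq:old} can exclude $\Ls$.
\begin{corollary}[the cost of truncation]\label{cor:cutoff}
Let $\alpha>1$, $d=N^{\nu+o(1)}$ with $\nu>\beta$, and $\Lmax=\lceil\cstar\ln(2d)\rceil+1$. For the truncated average, $\Exc_N/k$ converges. The limit is zero if and only if
$\nu\le\beta(1-\gamma)/(1-\gamma-I)$.
\end{corollary}
For $\alpha=2$ the threshold is about $0.745$. At $d=N$, this cutoff loses a positive constant per discovered symbol.

\paragraph{When the leading term is optimal.}
The answer depends on the smallest expected count $\lambda_d=Np_d$.
\begin{theorem}[all exponents and alphabet sizes]\label{thm:phase}
Fix $\alpha>0$, and let $N,d\to\infty$. Then
\begin{center}
\begin{tabular}{ll}
\toprule
$\lambda_d\to0$, $\alpha>1$ & $D_N\sim\Opt_N\sim k\ell$\\
$\lambda_d\to0$, $\alpha=1$ & $D_N\sim\Opt_N\sim\frac12k\ell$\\
$\lambda_d\to0$, $\alpha<1$ & $D_N\sim\Opt_N\sim k\bigl[\ln(1-\alpha)+\alpha/(1-\alpha)\bigr]$\\
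$\lambda_d\asymp1$ & $D_N\asymp\Exc_N\asymp d$\\
$\lambda_d\to\infty$ & $D_N\sim\frac d2\ln\lambda_d$ and $\Opt_N\sim\frac d2\ln\min(\lambda_d,d^2)$\\
\bottomrule
\end{tabular}
\end{center}
Hence $D_N\sim\Opt_N$ if and only if $|\ln\lambda_d|\to\infty$ and $\limsup\ln\lambda_d/\ln d\le2$.
\end{theorem}
For $\alpha>1$, first-order optimality therefore holds for all $d\ge N^{1/(\alpha+2)-o(1)}$, except in the window $d\asymp N^{1/\alpha}$. The proofs are in Appendices~\ref{app:sparse} and~\ref{app:dense}.

\section{Related work and discussion}

\paragraph{Redundancy of power laws.}
For unordered power-law classes with $d>N$, \citet{falahatgar2015} proved that the expected redundancy has order $N^{1/\alpha}\ln d$. \citet{feder2026} obtained the leading constant for Zipf sources and observed that the bound of \citet{hutter2013} also attains it. They fitted an offset per discovered symbol numerically at depth $\cstar\ln d$. Theorem~\ref{thm:opt} identifies the best possible offset; we know of no earlier evaluation of it. Comparison with a predictor that knows the source up to relabeling follows \citet{orlitsky2015}.

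\paragraph{Ingredients from earlier work.}
The integral formula for the evidence and the use of exponential tilting come from \citet{feder2026}, who also cite a phase-transition analysis by R.~Jeong that we have not seen. Stable limits for sums of random exponentials and products \citep{benarous2005,cranston2005,kabluchko2010} suggest the leading term of~\eqref{eq:shape}; the regret requires its correction. Inequality~\eqref{eq:T} rests on a theorem of \citet{han2024}, applied to blocks in $\sqrt{\lambda_i}$ as in \citet{han2025}. The Sibuya Fisher information, one of the three moments in Lemma~\ref{lem:local}, appears in work on Pitman--Yor estimation \citep{koriyama2022,koriyama2025}.

\paragraph{Scope.}
Outside the range of Theorem~\ref{thm:main}(b), we determine the order of the excess but give no general formula for its constant. For $\alpha\le1$ and $\lambda_d\to0$, we do not determine its exact order. All results are asymptotic and concern cumulative regret. As an informal check, for $\alpha=2$ and $d=10^4$ formula~\eqref{eq:Ls} gives depths near $32$ at $N=1000$ and $23$ at $N=20000$. The posterior intervals reported by \citet{feder2026} for these cases are $[20,54]$ and $[19,29]$.

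\section{Conclusion}
Depth in the LSA acts as a power-law exponent. By averaging over depths, the predictor matches the first two terms of the regret of a competitor that knows the Zipf source up to relabeling. The remaining loss is explicit, and it records both the finiteness of the depth and its restriction to integers.

\appendix

\section{Profile bounds}\label{app:profile}

Given the weights, run independent Poisson processes of rates $Y_i$. The labels of the arrivals are iid with law $\theta$. For a count vector $m$ of total $N$ and every $t>0$,
\begin{equation}\label{eq:cond}
\operatorname{Mult}_{N,\theta}(m)=\frac{\prod_i\Poi_{tY_i}(m_i)}{\Poi_{tS}(N)} .
\end{equation}
Let $\tau$ be the time of the $N$th arrival. Given the weights, it is independent of the labels and has density $(N/t)\Poi_{tS}(N)$. The joint density of the counts and $\tau$ is therefore $(N/t)\prod_ig_{L,t}(m_i)$, and
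\begin{equation}\label{eq:evidence}
Q^{(L)}(m)=N\int_0^\infty\prod_ig_{L,t}(m_i)\,\frac{dt}t .
\end{equation}
We often use $\Poi_n(n)\ge1/(e\sqrt n)$. With the analogue of~\eqref{eq:cond} for $p$, it gives $P\le e\sqrt N\bigotimes_i\Poi_{\lambda_i}$. Hence
\begin{equation}\label{eq:depois}
\Bigl[\sum_iH(M_i)-H(P)\Bigr]+\sum_i\KL\bigl(\Bin(N,p_i)\|\Poi_{\lambda_i}\bigr)\le\ln(e\sqrt N),
\end{equation}
and both terms on the left are nonnegative. Data processing gives, for every permutation-invariant event $A$,
\begin{equation}\label{eq:test}
\Exc_N\ge P(A)\ln(1/Q(A))-\ln2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Dropping the denominator in~\eqref{eq:cond} and averaging gives $Q^{(L)}(m)\ge g^{\otimes d}(m)$. Every coordinate of $\bar P$ has law $f$, so $\KL(\bar P\|v^{\otimes d})=T+d\KL(f\|v)$ for every law $v$. Together with $T=dH(f)-H(\bar P)$, this proves~\eqref{eq:upper}. The last assertion is the chain rule.

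For~\eqref{eq:T} we use \citet[Theorem~1.2(2)]{han2024}. Suppose that a family of laws has pairwise Hellinger affinities at least $\varrho$. Let $\mathsf C$ be its $\chi^2$-capacity, the supremum of $\E\chi^2(P'\|\E P')$ over random members $P'$. For any members $P_1,\dots,P_n$, the symmetrization of $\bigotimes_iP_i$ then satisfies $1+\chi^2\le(e/\varrho^2)^{\mathsf C}$ relative to $(n^{-1}\sum_iP_i)^{\otimes n}$.

Take the family $\{\Poi_\lambda:j\le\sqrt\lambda<j+1\}$. The affinities $\exp(-(\sqrt\lambda-\sqrt{\lambda'})^2/2)$ are at least $e^{-1/2}$. Also $1+\mathsf C\le\sum_r\sup_\lambda\Poi_\lambda(r)\le3$. Indeed, the ranges $r\le j^2$ and $r\ge(j+1)^2$ contribute at most one each, and the $2j$ remaining terms are at most $(2\pi r)^{-1/2}\le1/(2j)$. So $1+\chi^2\le e^4$ in each block.

Let $\tilde P$ be the symmetrization of $\bigotimes_i\Poi_{\lambda_i}$, and let $\tilde f=d^{-1}\sum_i\Poi_{\lambda_i}$. Under both $\tilde P$ and $\tilde f^{\otimes d}$, reveal the block from which each coordinate is drawn. This can only increase $\chi^2$. Under $\tilde f^{\otimes d}$, the block sizes equal $(n_j)$ with probability
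\[
\frac{\prod_{j\ge0}\Poi_{n_j}(n_j)}{\Poi_d(d)}\ge\prod_{j\ge1:\,n_j>0}\frac1{e\sqrt{n_j}},
\]
because $\Poi_n(n)$ decreases in $n$. Given these sizes, the block labels are uniformly arranged under both laws. Given the labels, the blocks are independent. Thus
\[
1+\chi^2(\tilde P\|\tilde f^{\otimes d})\le e^4\prod_{j\ge1:\,n_j>0}e^5\sqrt{n_j}.
\]
Since $\bar P\le e\sqrt N\tilde P$, Jensen's inequality gives
\[
T\le\KL(\bar P\|\tilde f^{\otimes d})\le\ln(e^2N)+\ln\bigl(1+\chi^2(\tilde P\|\tilde f^{\otimes d})\bigr).
\]
Finally, $5+\frac12\ln n\le8\ln(1+n)$ for $n\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) The variable $S\tau$ is Gamma$(N)$ and independent of $S$. We have $\E S=d$ and $\E S^{-1/2}\le\E Y^{-1/2}=\pi^{L/2}$. Hence $\E\tau^{1/2}\le\sqrt N\pi^{L/2}$ and $\E\tau^{-1/2}\le\sqrt{\pi d}$. For $x=2G+2L+\ln(Nd)$, Markov's inequality gives $\Prob(|\ln\tau|>x)\le3e^{-G}$. Integrating the joint density over $|\ln t|\le x$ yields
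\[
Q^{(L)}(A)\le(2Nx+3)e^{-G}.
\]
For the full mixture, use this when $L\le e^G$. These depths have $\sum L\pi_L\le G$, and the others have total weight at most $e^{-G}$. For the truncated average, use $L=O(\ln d)$. In both cases $Q_\cL(A)\le CN(1+G+\ln(Nd))e^{-G}$. Now apply $\ln(1+G)\le\ln N+G/N$.

(b) Multinomial counts are negatively associated \citep{joagdev1983}. So the indicators of $\{M_i\ge r\}$ are pairwise negatively correlated, and $\operatorname{Var}K_r(M)\le k$. Chebyshev's inequality gives $P(A_R^c)\le R/\ln^2k$. On $A_R$, the type $\hat f_m$ takes at most $(3N)^R$ values. Each value has $g^{\otimes d}$-probability at most $\exp(-d\KL(\hat f_m\|\hat g))$. Apply (a) and then~\eqref{eq:test}.
\end{proof}

We will use the following bound on the quantity minimized in $G_R$. With $K=K_1(m)$,
\begin{equation}\label{eq:dec}
d\KL(\hat f_m\|\hat g)=\sum_{r=0}^R\varphi\bigl(d\hat f_m(r),d\hat g(r)\bigr)\ge\varphi(K,dq)+K\KL(\hat w_m\|\hat g^+).
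\end{equation}

\section{Kernels at large depth}\label{app:kernel}

For $L\ge1$, conditioning on all layers but one shows that $g$ is a mixture of geometric laws. In particular, $g$ is nonincreasing.

\begin{lemma}[interval mass]\label{lem:interval}
If $L\ge1$, $y\ge2^{-L}$ and $0<\eta\le1$, then
\[
-\ln\Prob\{y\le Y\le(1+\eta)y\}\le\ln(1/\eta)+6Ly^{1/L}.
\]
\end{lemma}
\begin{proof}
Put $x=y^{1/L}\ge\frac12$. Each of the first $L-1$ factors lies in $[x,2x]$ with probability at least $e^{-x}/3$. The last must then lie in $[z,(1+\eta)z]$ for some $z\in[2^{1-L}x,x]$. This has probability at least $\eta ze^{-2z}\ge\eta2^{-L}e^{-2x}$. Finally, $(L+1)x+L\ln6\le6Lx$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
(a) By exponential tilting, $\ln(tY)$ has density $e^{-LI_b-bx}u(x)$. Here $u$ is the density of a sum of $L$ iid centered variables with characteristic function
\[
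\chi(y)=e^{-iy\psi(1+b)}\frac{\Gamma(1+b+iy)}{\Gamma(1+b)} .
\]
For $0\le b\le1$, we have $|\chi(y)|^2=\prod_{n\ge1}(1+y^2/(n+b)^2)^{-1}\le(1+y^2/4)^{-1}$. Fourier inversion therefore gives
\begin{equation}\label{eq:fourier}
\sup_x|u^{(j)}(x)|=O(L^{-(j+1)/2})\qquad(0\le j\le3).
\end{equation}
For $|v|\le L^{1/6}$, Taylor expansion of $\ln\chi$ gives
\[
\chi(v/\sqrt L)^L=e^{-\sigma_b^2v^2/2}\Bigl[1-\frac{i\kappa_b\sigma_b^2v^3}{6\sqrt L}+O\Bigl(\frac{v^4+v^6}L\Bigr)\Bigr].
\]
By the bound on $|\chi|$, larger $v$ contribute less than any power of $1/L$ to the inversion integrals. Evaluating the Gaussian moments gives $u(0)=(2\pi L\sigma_b^2)^{-1/2}(1+O(1/L))$ and
\[
\frac{u'(0)}{u(0)}=-\frac{\kappa_b}{2L\sigma_b^2}+O(L^{-3/2}),\qquad \frac{u''(0)}{u(0)}=-\frac1{L\sigma_b^2}+O(L^{-3/2}).
\]
With~\eqref{eq:fourier} for $j=3$, we obtain for all real $x$
\[
u(x)=u(0)\Bigl[1-\frac{x^2+\kappa_bx}{2L\sigma_b^2}+O\Bigl(\frac{1+|x|^3}{L^{3/2}}\Bigr)\Bigr].
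\]
Integrate against $e^{(r-b)x-e^x}/r!$, whose total mass is $W_r=\Gamma(r-b)/r!=Z_bs_b(r)$. The third absolute moment of the logarithm of a Gamma$(r-b)$ variable is $O(\ln^3(r+1))$. So
\[
g(r)=e^{-LI_b}u(0)\Bigl[W_r-\frac{\ddot W_r-\kappa_b\dot W_r}{2L\sigma_b^2}+O\Bigl(\frac{W_r\ln^3(r+1)}{L^{3/2}}\Bigr)\Bigr].
\]
The $j$th derivative of $s_b(r)$ in $b$ is $O(s_b(r)\ln^j(r+1))$, and $\sum_r\dot s_b(r)=\sum_r\ddot s_b(r)=0$. Summing over $r\ge1$ gives~\eqref{eq:q}, and dividing by the sum gives~\eqref{eq:shape}.

For~\eqref{eq:floor}, apply Lemma~\ref{lem:interval} with $y=r/t$ and $\eta=1/r$. This is allowed because $t^{-1/L}\in[e^{-\gamma},e^{1-\gamma}]\subset[\frac12,\frac53]$. On the event $r\le tY\le r+1$, we have $\Poi_{tY}(r)\ge e^{-2}r^{-1/2}$.

(b) If $L$ is bounded along a subsequence, then $t\to0$ and $g^+\to s_1$ on it. So suppose that $L\to\infty$ and that the tilts converge in $[-1,\infty]$. If their limit lies in $(0,1)$, use (a).

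Otherwise we use monotonicity in $t$. The density $h_L$ of $\ln Y$ is log-concave, being a convolution of log-concave densities. The ratio $(r+1)g(r+1)/g(r)$ is the mean of $e^x$ under the density proportional to $e^{rx-e^x}h_L(x-\ln t)$. By log-concavity, this density increases with $t$ in the likelihood-ratio order. Hence $g^+$ increases stochastically with $t$. So does $q$, and $t$ decreases with the tilt.

Now compare with a fixed tilt $b'\in(0,1)$. If the limit of the tilts is at least $1$, then $\liminf g^+(1)\ge b'$ for every $b'$, so $g^+\to s_1$. If it is at most $0$, then $\limsup g^+([1,R])\le s_{b'}([1,R])$ and $\limsup L^{-1}\ln(1/q)\le I_{b'}$. Both bounds vanish as $b'\to0$.
\end{proof}

\section{General sources}\label{app:tame}

Consider a tame sequence. Since $\E M_i^\epsilon\le\min(\lambda_i,\lambda_i^\epsilon)$ and $N^\epsilon\le\sum_iM_i^\epsilon$,
\begin{equation}\label{eq:moment}
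\sum_rw(r)r^\epsilon=O(1),\qquad \ln N=O(\ln k).
\end{equation}
Also $\sum_{j\ge x}n_j=O(kx^{-2\epsilon})$ for $x\ge1$. Splitting~\eqref{eq:T} at $j=\sqrt k$ gives $T=o(k)$.

Put $R_L=\exp(L^{1/4})$. Let $L\to\infty$, with the tilt in a compact subset of $(0,1)$. By~\eqref{eq:floor} and~\eqref{eq:moment},
\[
\sum_{r>R_L}w(r)\ln(1/g(r))=O\bigl(LR_L^{-\epsilon/2}\bigr)=o(L^{-2}).
\]
Since $g^+\ge g$ on the positive integers, every Sibuya law $s$ with exponent in $(0,1)$ satisfies
\begin{equation}\label{eq:tail}
\KL(w\|g^+)\le\KL(w\|s)+\sum_{r\le R_L}w(r)\ln\frac{s(r)}{g^+(r)}+o(L^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
\emph{The optimum.} By~\eqref{eq:upper} and subadditivity of entropy,
\[
\Opt_N+T\ge\sum_i\KL(\Bin(N,p_i)\|f)\ge\sum_i\varphi(\rho_i,k/d)=J_N .
\]
Conversely, $dH(f)\le k\ell+k+kH(w)$, and $H(w)=O(1)$ by~\eqref{eq:moment}. By~\eqref{eq:depois}, $H(P)\ge\sum_i\rho_i\ln(1/\rho_i)-O(\ln N)$. So $\Opt_N\le J_N+O(k)$.

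\emph{Upper bounds on the excess.} Put $c=\infty$ for the full mixture. Fix $b_0\in(0,1)$ with $I_{b_0}>1/c$, and take $L=\lfloor\ell/I_{b_0}\rfloor$. By~\eqref{eq:q} and continuity, there are tilts $b\to b_0$ with $q=k/d$. By~\eqref{eq:shape}, $g^+/s_b\to1$ uniformly on $[1,R_L]$. Proposition~\ref{prop:upper} and~\eqref{eq:tail} give
\[
\Exc_N\le k\KL(w\|s_b)+o(k)+\ln(1/\pi_L).
\]
The divergence is bounded by~\eqref{eq:moment}, which completes (a). If $w\to w_\infty$, then~\eqref{eq:moment} shows that $w_\infty$ is a probability law and that the cross-entropies converge. By Fatou's lemma for $H(w)$, we get $\limsup\Exc_N/k\le\KL(w_\infty\|s_{b_0})$.

Let $\mathcal B=\{b\in[0,1]:I_b\ge1/c\}$. The function $b\mapsto\KL(w_\infty\|s_b)$ is continuous on $(0,1)$ and infinite at $0$. At $1$ it is infinite unless $w_\infty=s_1$, in which case it equals $-\ln b$ on $(0,1]$. So its infimum over the interior of $\mathcal B$ equals its infimum over $\mathcal B$.

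\emph{Lower bound.} Fix $R$. By Proposition~\ref{prop:lower}, $\Exc_N\ge(1-o(1))G_R-o(k)$, and in particular $G_R=O(k)$. Choose $(L,t,m)$ within $1$ of the infimum $G_R$. Then $K\sim k$, and~\eqref{eq:dec} gives $dq\asymp k$. Thus $q\to0$ and $\ln(1/q)\sim\ell$. By Proposition~\ref{prop:kernel}(b), every subsequential limit of $g^+$ is $s_b$ for some $b\in\mathcal B$. Let $\hat s_0$ be the point mass at $R$. Lower semicontinuity and~\eqref{eq:dec} give
\[
\liminf\Exc_N/k\ge\min_{b\in\mathcal B}\KL(\hat w_\infty\|\hat s_b).
\]
As $R\to\infty$, these lower semicontinuous functions of $b$ increase to $\KL(w_\infty\|s_b)$. Their minima over the compact set $\mathcal B$ therefore converge to its minimum.
\end{proof}

\section{Zipf sources on sparse alphabets}\label{app:sparse}

Write $\lambda_i=\lambda(i)$, where $\lambda(x)=(a/x)^\alpha$. For any $\alpha>0$, a Zipf sequence with $N,d\to\infty$ and $\lambda_d\to0$ is tame. Indeed, $k\asymp\sum_i\min(1,\lambda_i)$, and $\sum_{i\le a}\lambda_i^\epsilon=O(\lfloor a\rfloor)$ when $\alpha\epsilon<1$. Moreover $k/d\le\int_0^1\min(1,\lambda_dx^{-\alpha})\,dx\to0$. Finally $k\to\infty$, because $a\to\infty$ when $\alpha>1$, and $k\gtrsim\min(N,1/p_1)$ when $\alpha\le1$.

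For the rest of this appendix, $\alpha>1$, $N\to\infty$ and $d/N^{1/\alpha}\to\infty$. Then $a\asymp N^\beta$, $k\asymp a$ and $\ell\to\infty$. Put $n_*=N^{1/(\alpha+2)}$, so that $a\asymp n_*^{1+2\beta}$. The sum in~\eqref{eq:order} is of order $n_*$. Substituting $y=\lambda(x)$ gives
\begin{equation}\label{eq:cont}
\int_0^\infty\Poi_{\lambda(x)}(r)\,dx=a\Gamma(1-\beta)s_\beta(r)\qquad(r\ge1).
\end{equation}

\begin{lemma}[the Zipf profile]\label{lem:zipf}
$T=O(n_*)$ and $k\KL(w\|s_\beta)=O(n_*+ke^{-(\alpha-1)\ell})$.
\end{lemma}
\begin{proof}
We have $n_j\le1+C(n_*/j)^{1+2\beta}$ and $\sum_{j>n_*}n_j\le an_*^{-2\beta}=O(n_*)$. So~\eqref{eq:T} gives $T=O(n_*)$.

Put $k'=a\Gamma(1-\beta)$ and $v_i=\int_i^{i+1}\Poi_{\lambda(x)}\,dx$. The function $\varphi$ is convex and homogeneous, hence subadditive. By~\eqref{eq:cont},
\[
k\KL(w\|s_\beta)\le\sum_{r\ge1}\varphi\bigl(kw(r),k's_\beta(r)\bigr)\le\sum_{i\le d}\KL(\Bin(N,p_i)\|v_i)+1+\int_d^\infty\lambda(x)\,dx .
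\]
The integral is $O(ke^{-(\alpha-1)\ell})$. Restrict the integral defining $v_i$ to $[i,i+\eta]$, where $\eta=(1+\lambda_i/i^2)^{-1/2}$. On this interval $\varphi(\lambda_i,\lambda(x))\le C\lambda_i\eta^2/i^2$. Convexity gives
\begin{align*}
\KL(\Bin(N,p_i)\|v_i)&\le\KL(\Bin(N,p_i)\|\Poi_{\lambda_i})+\ln(1/\eta)+C\lambda_i\eta^2/i^2\\
&\le\KL(\Bin(N,p_i)\|\Poi_{\lambda_i})+C'\ln(1+\lambda_i/i^2).
\end{align*}
Sum over $i$ and use~\eqref{eq:depois}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
First we replace binomial counts by Poisson counts. If the second differences of $\xi$ satisfy $|\Delta^2\xi(r)|\le C/(r+1)$, then
\begin{equation}\label{eq:swap}
\E\xi(M_i)=\E\xi(\Poi_{\lambda_i})+O(p_i).
\end{equation}
To see this, replace the $N$ Bernoulli summands by $\Poi_{p_i}$ variables one at a time. Let $W$ be the sum of the other $N-1$ summands. The means agree, so each step changes the expectation by at most $Cp_i^2\,\E(W+1)^{-1}$. Also $\E(W+1)^{-1}=\int_0^1\E z^W\,dz\le1/((N-1)p_i)$. This proves~\eqref{eq:swap}.

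Let $\xi(0)=0$ and $\xi(r)=-\ln s_\beta(r)$ for $r\ge1$. This function is increasing and satisfies the hypothesis of~\eqref{eq:swap}. So do $\ln r!$ and $\mathbf 1\{r\ge1\}$. We have
\[
dH(f)=k\ell+k+O(k^2/d)+\sum_i\E\xi(M_i)-k\KL(w\|s_\beta).
\]
By~\eqref{eq:depois} and~\eqref{eq:swap} for $\ln r!$, we also have $H(P)=\sum_iH(\Poi_{\lambda_i})+O(\ln N)$.

Each of $\E\xi(\Poi_\lambda)$, $H(\Poi_\lambda)$ and $1-e^{-\lambda}$ increases with $\lambda$. Each is $O(\ln(2+\lambda))$ for $\lambda\ge1$ and $O(\lambda\ln(e/\lambda))$ for $\lambda\le1$. Its sum over $\lambda_1,\dots,\lambda_d$ thus differs from its integral over $\lambda(x)$, $x>0$, by $O(\ln N+k\ell e^{-(\alpha-1)\ell})$. By~\eqref{eq:cont}, the three integrals are
\[
a\Gamma(1-\beta)H(s_\beta),\qquad a\int_0^\infty H(\Poi_{x^{-\alpha}})\,dx,\qquad a\Gamma(1-\beta).
\]
The third identifies $a\Gamma(1-\beta)$ with $k$ up to the same error. Insert these values and Lemma~\ref{lem:zipf} into $\Opt_N=dH(f)-H(P)-T$.
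\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
Lemma~\ref{lem:zipf} gives $w\to s_\beta$. Apply Theorem~\ref{thm:tame}(c) with $c=\cstar\nu/(\nu-\beta)$. The minimum vanishes exactly when $I\ge1/c$, which is the stated condition.
\end{proof}

\paragraph{The correction at the Zipf exponent.}
Put $U_1=\dot s_\beta/s_\beta$, $U_2=\ddot s_\beta/s_\beta$, $\mu=\psi(\beta)+\gamma$ and
\[
V_x=\frac{I}{2\sigma^2}\bigl(U_2-2\mu U_1+2\alpha Ix\,U_1\bigr).
\]
\begin{lemma}[local expansion]\label{lem:local}
We have $\frac12\sum_rs_\beta(r)V_x(r)^2=\Phi(x)$. Suppose that $L\to\infty$, the tilt is $b=\beta+O(1/L)$, and $\ln(1/q)=\ell+o(1)$. Then $L-\Ls=O(1)$, and uniformly for $r\le R_L$,
\begin{equation}\label{eq:local}
\frac{g^+(r)}{s_\beta(r)}=1-\frac{V_{L-\Ls}(r)+o(\ln^3(r+1))}{\ell}.
\end{equation}
\end{lemma}
\begin{proof}
In Pochhammer notation, $s_b(r)=-(-b)_r/r!$. For small $x,y$, Gauss's summation formula gives
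\[
\sum_{r\ge1}\frac{s_{\beta+x}(r)s_{\beta+y}(r)}{s_\beta(r)}=1-{}_2F_1(-\beta-x,-\beta-y;-\beta;1)=1+\frac{Z_\beta\,xy\,\Gamma(\beta+x+y)}{\Gamma(1+x)\Gamma(1+y)} .
\]
The series converges locally uniformly, so we may compare the coefficients of $xy$, $x^2y$ and $x^2y^2$. With $F=Z_\beta\Gamma(\beta)=\pi\alpha/\sin\pi\beta$ and expectations under $s_\beta$,
\[
\E U_1^2=F,\qquad \E U_1U_2=2F\mu,\qquad \E U_2^2=4F(\mu^2+\psi'(\beta)).
\]
Thus $U_2-2\mu U_1$ is orthogonal to $U_1$ and has second moment $4F\psi'(\beta)$. This gives the first claim.

Write $b=\beta+\delta$. By~\eqref{eq:q}, $L\sim\ell/I$ and
\begin{equation}\label{eq:match}
\beta\sigma^2L\delta=\ell-\tfrac12\ln(2\pi\sigma^2\ell/I)+\ln Z_\beta-IL+o(1).
\end{equation}
In particular, $L-\Ls=O(1)$. Taylor expansion of~\eqref{eq:shape} at $\beta$ gives, for $r\le R_L$,
\[
\frac{g^+}{s_\beta}=1-\frac{U_2-2\mu U_1+yU_1}{2L\sigma^2}+O\Bigl(\frac{\ln^3(r+1)}{L^{3/2}}\Bigr),\qquad y=2\mu+\frac{2\dot Z_\beta}{Z_\beta}-\kappa-2\sigma^2L\delta .
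\]
Since $\dot Z_\beta/Z_\beta=-\psi(1-\beta)-\alpha$, the reflection formula gives $\mu+\dot Z_\beta/Z_\beta=\gamma-\alpha-\pi\cot\pi\beta$. By~\eqref{eq:match} and~\eqref{eq:Ls}, $y=2\alpha I(L-\Ls)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Upper bound.} This step does not use the restriction on $\ln d$. Let $L$ be nearest to $\Ls$. By~\eqref{eq:q} and continuity, some tilt $b=\beta+O(1/L)$ has $q=k/d$. Put $\xi(r)=\ln(s_\beta(r)/g^+(r))$ for $r\le R_L$, and $\xi(r)=0$ otherwise. By~\eqref{eq:local}, $\xi\to0$ uniformly and $\E_{s_\beta}\xi^2=(2\Phi(\|\Ls\|)+o(1))/\ell^2$. Moreover,
\[
\E_{s_\beta}\xi\le\sum_{r\le R_L}\varphi(s_\beta(r),g^+(r))+\sum_{r>R_L}g^+(r)=\frac{\Phi(\|\Ls\|)+o(1)}{\ell^2}.
\]
Here we used $\varphi(s_\beta,g^+)=s_\beta(\xi-1+e^{-\xi})$, and~\eqref{eq:shape} to bound the last sum by $o(L^{-2})$. For $0<\vartheta\le1$, the variational formula for divergence and $e^z\le1+z+z^2$ on $[-1,1]$ give
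\[
\E_w\xi\le\vartheta^{-1}\KL(w\|s_\beta)+\E_{s_\beta}\xi+\vartheta\,\E_{s_\beta}\xi^2 .
\]
Combining this with Proposition~\ref{prop:upper}, \eqref{eq:tail} and Lemma~\ref{lem:zipf}, we get for each fixed $\vartheta$
\begin{equation}\label{eq:sparseupper}
\Exc_N\le\bigl(\Phi(\|\Ls\|)+C\vartheta+o(1)\bigr)\frac k{\ell^2}+\frac{Cn_*}\vartheta+C\ln\ln d .
\end{equation}
The restriction on $\ln d$ says exactly that $n_*=o(k/\ell^2)$. It also gives $\ln N+\ln\ln d=o(k/\ell^2)$. Let $\vartheta\to0$.

\emph{Lower bound.} Fix $R$. Consider any sequence $(L,t,m)$ with $m\in A_R$ and $d\KL(\hat f_m\|\hat g)\le\Phi(1)k/\ell^2$. Lemma~\ref{lem:zipf}, Pinsker's inequality and the definition of $A_R$ give $K\sim k$ and
\[
w_m(r)=s_\beta(r)+o(1/\ell)\qquad(1\le r<R).
\]
By~\eqref{eq:dec}, $dq\sim k$ and $g^+(1)=\beta+O(1/\ell)$. Proposition~\ref{prop:kernel}(b) now forces $b\to\beta$ and $L\sim\ell/I$. By~\eqref{eq:shape}, $g^+(1)=b+O(1/L)$, so $b=\beta+O(1/L)$. Lemma~\ref{lem:local} applies and gives $\limsup|L-\Ls|\le C$, where $C$ does not depend on $R$. By~\eqref{eq:dec} and~\eqref{eq:local},
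\[
d\KL(\hat f_m\|\hat g)\ge K\sum_{1\le r<R}\varphi(w_m(r),g^+(r))=\frac k{\ell^2}\Bigl[\frac12\sum_{1\le r<R}s_\beta(r)V_{L-\Ls}(r)^2+o(1)\Bigr].
\]
As $R\to\infty$, $\frac12\sum_{r<R}s_\beta(r)V_x(r)^2\to\Phi(x)$ uniformly for bounded $x$. So for each $\varepsilon>0$ there is $R$ such that, for large $N$ and every $\cL$,
\begin{equation}\label{eq:GR}
G_R(\cL)\ge\Bigl[\min\Bigl\{\Phi(1),\inf_{L\in\cL}\Phi(L-\Ls)\Bigr\}-\varepsilon\Bigr]\frac k{\ell^2}.
\end{equation}
Proposition~\ref{prop:lower}(b) gives the matching lower bound. Theorem~\ref{thm:opt} then gives~\eqref{eq:three}.

\emph{The posterior.} Let $X=\Exc_N^{-1}\ln(\bar P(M)/Q(M))$. This is a permutation-invariant function of $M$, so we may compute its law under $\bar P$. We have $\E X=1$ and $\E\max(-X,0)\le1/\Exc_N\to0$. For every $\varepsilon>0$ and a suitable $R$, Proposition~\ref{prop:lower}(b) and~\eqref{eq:GR} give
\[
\Prob(X<1-\varepsilon)\le P(A_R^c)+e^{(1-\varepsilon)\Exc_N}Q(A_R)\to0 .
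\]
These facts imply $X\to1$ in probability. Let $\cL=\{L:|L-\Ls|\ge\frac12+\eta\}$. By the same two bounds, $Q_\cL(A_R)\le e^{-(1+c)\Exc_N}$ for some $c>0$ and some $R$. The posterior mass of $\cL$ is $e^{X\Exc_N}Q_\cL(M)/\bar P(M)$, and
\[
\E\bigl[\mathbf 1_{A_R}(M)\,Q_\cL(M)/\bar P(M)\bigr]\le Q_\cL(A_R).
\]
By Markov's inequality, this mass tends to zero in probability. Every step also applies to the truncated average when $\Lmax\ge\Ls+1$.
\end{proof}

\begin{lemma}[two further costs]\label{lem:further}
$\Exc_N\ge c(n_*+\ln\ln d)$ for some $c>0$ and all large $N$.
\end{lemma}
\begin{proof}
\emph{The largest probabilities.} Let $n=\lfloor\eta n_*\rfloor$, with $\eta$ a small constant. Define the sets of integers
\[
\mathcal U=\{r\ge\lambda_{2n}/4\},\qquad \mathcal W=\bigcup_{n<i\le2n}\{r:|r-\lambda_i|\le3\sqrt{\lambda_i}\}.
\]
For large $N$, we have $\mathcal W\subset[\lambda_{2n}/2,\infty)$ and $|\mathcal W|/\lambda_{2n}\le Cn/\sqrt{\lambda_n}\le C\eta$. Every $g=g_{L,t}$ is nonincreasing. Comparing $\mathcal W$ with $[\lambda_{2n}/4,\lambda_{2n}/2]$ therefore gives $g(\mathcal W)\le C\eta\,g(\mathcal U)$.

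Under $P$, the expected number of counts in $\mathcal U$ is at most $2n+4\sum_{i>2n}\lambda_i/\lambda_{2n}\le C_1n$, where $C_1$ depends only on $\alpha$. Each $M_i$ with $n<i\le2n$ misses $\mathcal W$ with probability at most $1/9$. Let $A$ be the event that at most $4C_1n$ counts lie in $\mathcal U$ and at least $n/2$ lie in $\mathcal W$. By Markov's inequality, $P(A)\ge1-\frac14-\frac29>\frac12$. Conditioning on the set of coordinates in $\mathcal U$ gives
\[
g^{\otimes d}(A)\le2^{4C_1n}(C\eta)^{n/2}\le e^{-n}
\]
if $\eta$ is small enough. By Proposition~\ref{prop:lower}(a) and~\eqref{eq:test}, $\Exc_N\ge c_1n_*-C\ln\ln d$. This proves the lemma when $d<N^5$.

\emph{Locating the depth.} Suppose $d\ge N^5$, and let $A$ be the event that some symbol repeats. Then $P(A)\ge p_1^2\ge\zeta(\alpha)^{-2}$. Since $\E Y^2=2^L$, Chebyshev's inequality gives
\[
\E\sum_i\theta_i^2\le\Prob(S<d/2)+4\cdot2^L/d\le8\cdot2^L/d .
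\]
Hence $Q^{(L)}(A)\le4N^2/\sqrt d\le4d^{-1/10}$ for $L\le\frac12\log_2d$. The larger depths have prior weight $O(1/\ln d)$. By~\eqref{eq:test}, $\Exc_N\ge c_2\ln\ln d$. A convex combination of the two bounds proves the lemma.
\end{proof}

\section{Dense alphabets and the full range}\label{app:dense}

\begin{lemma}[dense alphabets]\label{lem:dense}
Fix $\alpha>0$. Let $N,d\to\infty$ with $\lambda_d$ bounded away from zero. Then $\Exc_N\ge cd$ for some $c>0$ and all large $N$. Moreover,
\begin{gather}
\tfrac d2\ln\lambda_d-O(d+\ln\lambda_d^+)\le D_N\le\tfrac d2\ln\lambda_d+O(d),\label{eq:denseD}\\
\Opt_N=\tfrac d2\ln\min(\lambda_d,d^2)+O(d),\label{eq:denseOpt}
\end{gather}
where $\lambda_d^+=\max(\lambda_d,1)$.
\end{lemma}
\begin{proof}
Here $\lambda_i=\lambda_d(d/i)^\alpha$. So $\sum_i\ln\lambda_i=d\ln\lambda_d+O(d)$ and $\ln N=\ln\lambda_d+O(\ln d)$.

\emph{Upper bound on $D_N$.} Take $L=\lfloor\alpha\rfloor+1$ and $\eta_i=(1+\lambda_i)^{-1/2}$. Consider the prior event that $\lambda_i\le\lambda_dY_i\le(1+\eta_i)\lambda_i$ for every $i$. On this event,
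\[
N\KL(p\|\theta)\le\sum_i\varphi(\lambda_i,\lambda_dY_i)\le\sum_i\lambda_i\eta_i^2\le d .
\]
By Lemma~\ref{lem:interval}, the negative logarithm of its probability is at most
\[
\sum_i\bigl[\tfrac12\ln(1+\lambda_i)+6L(d/i)^{\alpha/L}\bigr]=\tfrac d2\ln\lambda_d+O(d).
\]
Restrict the prior to this event and apply Jensen's inequality, as in \citet{barron1987}. The regret is at most the sum of the two displayed bounds plus $\ln(1/\pi_L)$.

\emph{Lower bound on $D_N$.} For $r\ge1$, monotonicity gives $g(r)\le1/r$, and $\int_0^\infty g_{L,t}(r)\,dt/t=1/r$. By~\eqref{eq:evidence}, $Q(m)\le N/\prod_i\max(m_i,1)$. Jensen's inequality and $\E(M_i+1)^{-1}\le1/\lambda_i$ give $\E\ln\max(M_i,1)\ge\ln(\lambda_i/2)$. Also
\[
H(P)\le\sum_iH(M_i)\le\tfrac12\sum_i\ln\bigl(2\pi e(\lambda_i+\tfrac1{12})\bigr).
\]
Since $D_N=-\E\ln Q(M)-H(P)$, this proves~\eqref{eq:denseD}.

\emph{The optimum.} The upper bound in~\eqref{eq:denseOpt} follows from $\Opt_N\le\min(D_N,\ln d!)$. For the lower bound, let $\omega$ be a uniform permutation and put $\bar M_j=M_{\omega(j)}$. Then $\Opt_N$ is the mutual information between $\omega$ and $\bar M$, so
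\[
\Opt_N\ge\ln d!-\sum_jH(\omega(j)\mid\bar M_j).
\]
From a count $r$, estimate the rank by the integer nearest to $\min\{d,d(\lambda_d/r)^{1/\alpha}\}$. If the true rank is $i$, the error is at most $1+Cd|r-\lambda_i|/\lambda_i$. This follows from the mean value theorem when $|r-\lambda_i|\le\lambda_i/2$, and from the trivial bound $d$ otherwise. The mean error is thus at most $1+Cd/\sqrt{\lambda_d}$. An integer variable with mean absolute value $x$ has entropy at most $\ln(1+x)+O(1)$. This proves~\eqref{eq:denseOpt}.

\emph{The excess.} It suffices to rule out $\Exc_N=o(d)$ along subsequences on which $\lambda_d$ has a limit in $(0,\infty]$. By data processing in~\eqref{eq:split}, $\Exc_N$ is nondecreasing in $N$ for fixed $d$. If $\lambda_d\to\infty$, we may therefore replace $N$ by $\lceil1/p_d\rceil$. So assume $\lambda_d\to\lambda\in(0,\infty)$. Then
\[
f\to f_\infty=\int_0^1\Poi_{\lambda x^{-\alpha}}\,dx .
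\]
If $\Exc_N=o(d)$, Proposition~\ref{prop:lower}(b) gives $G_R=o(d)$ for every $R$. By Pinsker's inequality and a diagonal argument, some sequence $g_{L,t}$ converges pointwise to $f_\infty$.

Now $g_{L,t}(1)\le\sup h_L=O(L^{-1/2})$ by~\eqref{eq:fourier} at $b=0$. For fixed $L$, $g_{L,t}(1)\to0$ as $t\to0$ or $t\to\infty$. Since $f_\infty(1)>0$, a subsequence of the pairs $(L,t)$ converges, and $f_\infty=g_{L,t}$ at the limit. But $g_{L,t}$ has finite moments of all orders, and $f_\infty$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If the claim failed, the ratio of the two sides of~\eqref{eq:order} would tend to $0$ or $\infty$ along a sequence with $N,d\to\infty$. We may assume that $\lambda_d$ converges in $[0,\infty]$.

Suppose $\lambda_d\to0$. The right side is then of order $k/\ell^2+n_*+\ln\ln d$. The upper bound is~\eqref{eq:sparseupper} with $\vartheta=1$. Along a further subsequence, either $k/\ell^2=O(n_*)$ or $n_*=o(k/\ell^2)$. The lower bound follows from Lemma~\ref{lem:further} in the first case and from part (b) in the second.

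Otherwise $k\asymp d$, and the right side is of order $d+d\ln(1+\lambda_d/d^2)$. By Lemma~\ref{lem:dense}, $\Exc_N\ge cd$ and
\[
\Exc_N=\tfrac d2\ln(1+\lambda_d/d^2)+O(d+\ln\lambda_d^+).
\]
Since $\ln\lambda_d^+\le\ln(1+\lambda_d/d^2)+2\ln d$, the two sides have the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The last two rows follow from Lemma~\ref{lem:dense}. In the first three rows the sequence is tame. The first row follows from Theorems~\ref{thm:opt} and~\ref{thm:tame}(a).

\emph{The case $\alpha=1$.} Here $\lambda_i=a/i$. Put $a'=\max(a,1)$ and $\ell'=\ln(d/a')$, which tends to infinity. Uniformly for $i\ge a'\sqrt{\ell'}$, we have $\rho_i\sim a/i$. The smaller indices contribute $O(a\ln\ell')$ to $k$. Hence $k\sim a\ell'$. Also $\ell\sim\ell'$; when $a<1$, this follows from $1\le k\le N\le1+\ln d$. The smaller indices contribute $O(a\ell'\ln\ell')$ to $J_N$. The others contribute
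\[
(1+o(1))\sum_{a'\sqrt{\ell'}\le i\le d}\frac ai\Bigl[\ln\frac di+O(\ln\ell')\Bigr]\sim\frac{a\ell'^2}2 .
\]
So $J_N\sim k\ell/2$, and Theorem~\ref{thm:tame}(a) gives the second row.

\emph{The case $\alpha<1$.} Here $N/d\asymp\lambda_d\to0$. For each $x\in(0,1)$, the counts $\lambda_i$ with $i\ge xd$ tend to zero uniformly, and these symbols have total probability $1-x^{1-\alpha}+o(1)$. Hence $k\sim N$ and $d\rho_{\lceil xd\rceil}/k\to v(x):=(1-\alpha)x^{-\alpha}$. Put
\[
\mathcal J=\int_0^1v\ln v=\ln(1-\alpha)+\frac\alpha{1-\alpha}>0 .
\]
Fatou's lemma and Theorem~\ref{thm:tame}(a) give $\liminf\Opt_N/k\ge\mathcal J$. Depth one is Laplace's rule, which gives every sequence probability at least $(d+N)^{-N}$. Thus
\[
D_N\le\ln2+N\sum_ip_i\ln(dp_i)+N\ln(1+N/d)=(\mathcal J+o(1))N .
\]
This gives the third row. The final assertion follows from the table by passing to subsequences on which $\lambda_d$ converges in $[0,\infty]$.
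\end{proof}

\end{document}
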